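# The shortest possible spin-up of ensemble filters: running in place and catching up

Claude

*Autonomous unpublished manuscript*

**Abstract**

"Running in place" shortens the spin-up of an ensemble Kalman filter by using the first observations repeatedly. We determine how much it can shorten the spin-up when the model can be integrated only $m$ times in succession during each assimilation window. For a class of smooth, unstable, observable systems, a scheme that stays in the first window and then catches up with real time reaches the noise level after

$$\left\lceil\max\{N/(m-1),\ (N+Q)/m\}\right\rceil$$

windows. Here $N$ is logarithmic in the cold-start error and $Q$ is doubly logarithmic in the inverse noise level.

In high dimension no method improves on this by more than $1+O(\log N)/(m-1)$ windows, even with an adjoint and any subexponential ensemble size. Two integrations per window always suffice. With one, every filter can fail, and filters that iterate only on the current window can fail below an explicit threshold on $m$.

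## 1. Introduction

An ensemble Kalman filter (EnKF) started from a poor first guess can take much longer than 4D-Var to become accurate. Kalnay and Yang (2008) addressed this with "running in place" (RIP). The analysis weights are applied at the beginning of the window, and the same observations are assimilated again. In their quasi-geostrophic experiments RIP spun up faster than 4D-Var, while the standard filter needed more than 120 cycles.

Iteration has since become common. Yang et al. (2012) introduced a quasi outer loop that reruns only the mean. Sakov et al. (2012) and Bocquet and Sakov (2014) developed Gauss–Newton ensemble filters and smoothers, and Fillion et al. (2018) studied the choice of starting point for long windows. These works do not bound the spin-up time from a cold start, or show that a larger ensemble could not do the same job.

The rigorous results address other questions. González-Tokman and Hunt (2013) proved accuracy for hyperbolic systems once the ensemble is suitably initialized. Sanz-Alonso and Waniorek (2024) proved long-time accuracy from arbitrary initial data when the unobserved part of the dynamics contracts. Paulin et al. (2017) analyzed Newton's method started from a preliminary estimator. In control theory, Newton observers (Moraal and Grizzle, 1995) and real-time iterations (Wynn et al., 2014) have local convergence guarantees. Madden et al. (2020) gave lower bounds for tracking a moving minimizer with first-order methods.

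In this note we find the optimal spin-up time for a class of systems whose unobserved variables may be unstable. To our knowledge, matching upper and lower bounds have not been given before.

The ingredients have earlier sources. The scheme combines the no-cost smoother (Kalnay et al., 2007) with the classical chord and Newton methods. The lower bounds hide directions behind thresholds, as in parallel optimization (Nemirovski, 1994; Bubeck et al., 2019). Chains with geometric weights are used for contractions by Park and Ryu (2022), and doubly logarithmic lower bounds appear in Arjevani et al. (2019). The new element is a two-dimensional array of hidden directions, which makes forecasting and correcting compete for the same integrations.

Section 2 gives the setting and the scheme, Section 3 the results and proofs, and Section 4 a discussion.

## 2. Passes, no-cost smoothing and "catching up"

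The state $x_n\in\mathbb R^d$ and the observations $y_n\in\mathbb R^p$ of window $n$ satisfy

$$x_n=M_n(x_{n-1}),\qquad y_n=G_n(x_{n-1})+\xi_n,\qquad |\xi_n|\le\sigma. \tag{1}$$

The map $G_n$ integrates the model through the window and applies the observation operators. Norms are Euclidean or spectral, a prime denotes a Jacobian, and $^+$ denotes the pseudoinverse.

A *run* chooses a window $j$ and a state $z$, and returns $M_j(z)$ and $G_j(z)$. A *pass* consists of at most $K$ simultaneous runs. The computer completes $m$ passes per window of real time, so passes $m(n-1)+1,\dots,mn$ belong to window $n$. They may use $y_1,\dots,y_n$, and an estimate $\hat x_n$ is due after pass $mn$.

A *filter* is any rule, possibly randomized, for choosing the runs and the estimates. Its memory and its other computations are unlimited. It is *cycle-by-cycle* if the passes of window $n$ run only that window. The standard EnKF is cycle-by-cycle with $m=1$. So are RIP and the iterative EnKF when limited to $m$ integrations per cycle.

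Fix a first guess $x^b$ and constants $\Lambda>1$, $0<\eta<1$ and $L,R,\sigma>0$ with

$$\kappa:=\Lambda^2L\sigma\le(1-\eta)/200.$$

We consider all systems with the following properties.

**(A1)** The Jacobians $M_n'$ and $G_n'$ are $L$-Lipschitz.

**(A2)** $\|M_n'(x)\|\le\Lambda$ and $|G_n'(x)v|\ge|v|$ for all $x,v$.

**(A3)** $|x_0-x^b|\le R$, and $\|I-J^+G_1'(x)\|\le\eta$ for $|x-x^b|\le3R$, where $J=G_1'(x^b)$.

The second part of (A2) says that a window of data determines the state locally, and it fixes the units of $y_n$. Condition (A3) concerns only the first window. The product $LR$ can be arbitrarily large, so the first guess can be far outside the linear regime.

For example, take the standard map $q_{t+1}=2q_t-q_{t-1}+k\sin q_t$ with $0<k<2$ and state $(q_0,q_1)$. Use windows of any fixed length of at least two steps, and observe only $q_0$ and $q_2$ in each. If the first guess has $q_1=\pi/2$, then $J^{-1}G'-I=\mathrm{diag}(0,\tfrac k2\cos q_1)$. After rescaling the observations, (A1)–(A3) hold with $\eta=k/2$ for every $R$.

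No filter can guarantee a long-time error below $\Lambda\sigma$. To see this, take $G_n=I$, $M_n=\Lambda I$ and $x^b=0$. For large $n$ and a unit vector $v$, both states $x_0=\pm\sigma\Lambda^{1-n}v$ are compatible with $y_1=\dots=y_n=0$, and they lead to $x_n=\pm\Lambda\sigma v$.

We therefore define the *spin-up time* as the first $n_0$ such that, for every system in the class and each $n\ge n_0$, the error is at most $2\Lambda\sigma$ with probability at least $1/2$. It will depend on

$$N=\min\Big\{k\ge0:\ \eta^kR\le\frac1{48\Lambda L}\Big\},\qquad Q=\Big\lceil\log_2\log_2\frac1\kappa\Big\rceil. \tag{2}$$

The scheme uses the ensemble $z,\ z+se_1,\dots,z+se_d$, where the $e_i$ are the coordinate vectors. For window $j$, let $X^f$ and $Y$ have columns $M_j(z+se_i)-M_j(z)$ and $G_j(z+se_i)-G_j(z)$. The weights, the no-cost smoothed state and the analysis are

$$w=Y^+[y_j-G_j(z)],\qquad z^s=z+sw,\qquad z^a=M_j(z)+X^fw. \tag{3}$$

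These are ensemble transform weights (Hunt et al., 2007) with the background term omitted. We choose the spread $s$ so small that $\tau=Ls\sqrt d/2$ satisfies

$$\tau\le L\sigma,\qquad 2\tau(1+6LR)\le\min\Big\{\frac{1-\eta}2,\ \frac{\eta}{2\max(N,1)}\Big\}. \tag{4}$$

Starting from $z=x^b$ and $j=1$, the algorithm is:

a) *Run in place.* In each of the first $N$ passes, run window 1 and replace $z$ by $z^s$. Compute $Y$ in the first pass and keep it fixed, so that the other passes need one run each. Store any later observations.

b) *Catch up.* In every subsequent pass, run a fresh ensemble around $z$ through window $j$. If $j$ is earlier than the current window, or if this is the last pass of the current window, replace $z$ by $z^a$ and $j$ by $j+1$.

c) *Use spare passes.* If neither condition in b) holds, replace $z$ by $z^s$ and keep $j$.

After pass $mn$, report $z$ if $j=n+1$, and $x^b$ otherwise.

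## 3. Results

**Theorem 1.** *The scheme uses $K=d+1$ members. For every system in the class and every $n\ge1$ with $(m-1)n\ge N$,*

$$|\hat x_n-x_n|\le(1+31\kappa)\Lambda\sigma+\frac{2^{-2^{\,mn-N}}}{6\Lambda L}. \tag{5}$$

*For $m\ge2$ its spin-up time is at most $\lceil n^*\rceil$, where*

$$n^*=\max\Big\{\frac N{m-1},\ \frac{N+Q}m\Big\}.$$

Thus the error settles within a factor $1+31\kappa$ of the worst-case floor, although observations are reused in every window.

The next two theorems hold even if each run also returns $M_j'(z)$ and $G_j'(z)$. They therefore apply to methods with an adjoint.

**Theorem 2.** *There is $C=C(\Lambda,\eta)$ with the following property. Let $m,n,K\ge1$ and $T=(n+1)((m-1)n+2)$. Suppose that $N\ge C$, that $d\ge CN^2T\log(KT)$, and that*

$$(m-1)n\le N-C\log N\qquad\text{or}\qquad mn\le N+Q-C\log N. \tag{6}$$

*Then for every filter there is a time-independent system in the class, with exact observations, for which $|\hat x_n-x_n|>2\Lambda\sigma$ with probability at least $9/10$.*

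For $m\ge2$, condition (6) forces $mn\le2(N+Q)$. After enlarging $C$, the two theorems give the following. If $N\ge C$, $K\ge d+1$ and $d\ge C(N+Q)^4\log(K(N+Q))$, then the shortest spin-up time of any filter satisfies

$$n^*-\frac{C\log N}{m-1}\ \le\ n_{\rm opt}\ \le\ \lceil n^*\rceil. \tag{7}$$

Neither side of (7) depends on $K$. For $m=1$, the first alternative in (6) holds for every $n$.

**Theorem 3.** *Suppose $\Lambda\eta^{m-1}>1$. There is $C=C(\Lambda,\eta,m)$ such that the following holds when $LR\ge C$ and $d\ge C\log(2Kn)$. For every cycle-by-cycle filter there is a system in the class, with exact observations and $|x_j-x^b|=R$ for all $j$, such that with probability at least $9/10$*

$$|\hat x_j-x_j|\ge R/2\qquad\text{for all }1\le j\le n.$$

Such a filter stays at the cold-start error for a time exponential in $d$. If $m\ge2$, the scheme of Section 2 spins up on the same system in $\lceil n^*\rceil$ windows, with the same number of passes per window.

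### Proof of Theorem 1

Write $\hat J=Y/s$ and $\hat M=X^f/s$. By (A1), each of their columns is within $Ls/2$ of the corresponding column of the Jacobian. Hence

$$\|\hat J-G_j'(z)\|\le\tau,\qquad\|\hat M-M_j'(z)\|\le\tau.$$

Since $\tau\le1/200$, the matrix $\hat J$ has full column rank and $\|\hat J^+\|\le1/(1-\tau)\le2$.

*Running in place.* Suppose $N\ge1$, and let $\hat J$ be the matrix of the first pass. For matrices of equal rank, $\|A^+-B^+\|\le2\|A^+\|\|B^+\|\|A-B\|$ (Wedin, 1973). So $\|J^+-\hat J^+\|\le4\tau$. Also,

$$I-\hat J^+G_1'(x)=[I-J^+G_1'(x)]+\hat J^+(\hat J-J)+(J^+-\hat J^+)[G_1'(x)-J].$$

For $|x-x^b|\le3R$, this has norm at most $\hat\eta=\eta+2\tau(1+6LR)$. By (4), $\hat\eta\le(1+\eta)/2$ and $\hat\eta^N\le2\eta^N$.

Let $\mathsf e_k=|z-x_0|$ after $k$ passes. If $\mathsf e_k\le2R$, integrating $G_1'$ along the segment from $z$ to $x_0$ gives $\mathsf e_{k+1}\le\hat\eta\,\mathsf e_k+2\sigma$. Since $4\sigma/(1-\eta)\le1/(50\Lambda L)<R$, induction yields

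$$\mathsf e_k\le\hat\eta^kR+\frac{4\sigma}{1-\eta}\le2R,\qquad \mathsf e_N\le\frac1{12\Lambda L}. \tag{8}$$

The last bound also holds if $N=0$.

*Later passes.* Let $v=x_{j-1}-z$ and $\mathsf e=|v|$. We have $y_j-G_j(z)=G_j'(z)v+r+\xi_j$ with $|r|\le L\mathsf e^2/2$. Using $\tau\mathsf e\le L(\sigma^2+\mathsf e^2)/2$,

$$|z^s-x_{j-1}|=|sw-v|\le\frac{\tau\mathsf e+L\mathsf e^2/2+\sigma}{1-\tau}\le\frac{L\mathsf e^2+\sigma+L\sigma^2/2}{1-\tau}.$$

Expanding $M_j$ in the same way,

$$|z^a-x_j|\le(\Lambda+\tau)|sw-v|+L\mathsf e^2+L\sigma^2/2.$$

Now $(\Lambda+\tau)/(1-\tau)\le\Lambda(1+3L\sigma)\le2\Lambda$. So in both b) and c) the new error is at most $3\Lambda L\mathsf e^2+(1+5\kappa)\Lambda\sigma$.

Let $E_k$ be $3\Lambda L$ times the error after pass $N+k$. Then $E_0\le1/4$ and $E_{k+1}\le E_k^2+\gamma$, where $\gamma=3\kappa(1+5\kappa)\le1/8$. The inequality $(a+b)^2\le2a^2+2b^2$ gives, by induction,

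$$E_k\le2^{-2^k-1}+\gamma(1+8\gamma).$$

Since $(1+5\kappa)(1+8\gamma)\le1+31\kappa$, the error after pass $mn$ is bounded by the right side of (5).

*Timing.* It remains to check that $j=n+1$ after pass $mn$. Once $j$ equals the current window at the start of a pass of type b) or c), this remains true in all later passes, and $j$ advances at the end of each window. If that had not happened by pass $mn$, every pass after the $N$th would have advanced $j$. At the start of pass $mn$ we would then have $j=mn-N\ge n$, contradicting $j<n$.

This proves (5). If also $mn-N\ge Q$, the last term of (5) is at most $\Lambda\sigma/6$, and the total is below $2\Lambda\sigma$. ∎

### Hidden directions

Both lower bounds use switches that respond only to a state aligned with an unknown direction. We take $x^b=0$.

Let $u_1,\dots,u_T$ be a uniformly random orthonormal family in $\mathbb R^d$. Let $P_\nu$ be the projection onto the orthogonal complement of $u_1,\dots,u_{\nu-1}$. Divide the indices into *rows*, and choose weights $a_\nu>0$ such that, within a row, each weight is at most $\eta$ times the preceding one. The *state* of a row is $\sum a_\nu u_\nu$, summed over that row.

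For $0<\varepsilon\le1/8$, put $\delta^2=\varepsilon^2(1-\eta)/(16T)$ and

$$h_\nu(z)=\langle u_\nu,z\rangle-\delta\sqrt{a_\nu^2+|P_\nu z|^2},\qquad
\psi(t)=\begin{cases}0,&t\le0,\\ t^2/(2\varepsilon),&0\le t\le\varepsilon,\\ t-\varepsilon/2,&t\ge\varepsilon.\end{cases}$$

The switch is $f_\nu(z)=\psi(h_\nu(z)/a_\nu)/c_\nu$, where $c_\nu$ makes it equal to 1 at the state of its own row. The number $c_\nu$ depends only on the weights, so $f_\nu$ depends on the directions only through $u_1,\dots,u_\nu$.

**Lemma.**

(i) *If $\langle u_\nu,z\rangle\le\delta|P_\nu z|$, then $f_\nu$ vanishes near $z$. In particular, it vanishes near $0$ and near the states of the other rows.*

(ii) *If $z$ is determined by $u_1,\dots,u_{\nu-1}$ and independent randomness, the inequality in (i) fails with probability at most $e^{-\delta^2(d-T)/2}$.*

(iii) *For $|v|=1$ and all $z,\tilde z$,*

$$\sum_\nu a_\nu^2\big(f_\nu'(z)v\big)^2\le\frac1{(1-2\varepsilon)^2},\qquad
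\sum_\nu a_\nu^4\big([f_\nu'(z)-f_\nu'(\tilde z)]v\big)^2\le\frac{4|z-\tilde z|^2}{\varepsilon^2}.$$

*Proof.* In (i) we have $h_\nu(z)<0$.

For (ii), $u_\nu$ is conditionally uniform on the unit sphere of a space of dimension $k\ge d-T$. A cap $\{\langle u,e\rangle\ge\delta\}$ on that sphere, with $|e|=1$, has measure at most $e^{-k\delta^2/2}$ (Ball, 1997, Lemma 2.2).

For (iii), the state $x$ of the row containing $\nu$ satisfies $|P_\nu x|^2\le a_\nu^2/(1-\eta^2)$. Hence $h_\nu(x)/a_\nu\ge1-\varepsilon/2$ and $c_\nu\ge1-\varepsilon$. The square root in $h_\nu$ has gradient of norm at most 1 and Hessian of norm at most $1/a_\nu$. Also $0\le\psi'\le1$, and $\psi'$ is $1/\varepsilon$-Lipschitz. Therefore

$$(1-\varepsilon)\,a_\nu|f_\nu'(z)v|\le|\langle u_\nu,v\rangle|+\delta,$$

$$(1-\varepsilon)\,a_\nu^2\big|[f_\nu'(z)-f_\nu'(\tilde z)]v\big|\le\Big[\frac{1+\delta}{\varepsilon}\big(|\langle u_\nu,v\rangle|+\delta\big)+\delta\Big]|z-\tilde z|.$$

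Take Euclidean norms over $\nu$, using Bessel's inequality and $\delta\sqrt T\le\varepsilon$. The resulting constants are $(1+\varepsilon)/(1-\varepsilon)\le1/(1-2\varepsilon)$ and $[(1+\varepsilon)^2/\varepsilon+\varepsilon]/(1-\varepsilon)\le2/\varepsilon$. ∎

We use two consequences. First, let $W(z)=\sum g_\nu f_\nu(z)v_\nu$, with orthonormal $v_\nu$ and $0\le g_\nu\le\min(\alpha a_\nu,\beta a_\nu^2)$. Then

$$\|W'\|\le\frac{\alpha}{1-2\varepsilon},\qquad \mathrm{Lip}(W')\le\frac{2\beta}\varepsilon. \tag{9}$$

Second, if $|u|=1$, $a>0$ and $\langle u,z\rangle\le\delta|z|$, then

$$|z-au|^2\ge|z|^2-2a\delta|z|+a^2\ge(1-\delta^2)a^2\ge a^2/4. \tag{10}$$

### Proof of Theorem 2

Put

$$\varepsilon=\frac{\Lambda-1}{8\Lambda N},\quad \eta_*=(1-2\varepsilon)\eta,\quad\Lambda_*=(1-2\varepsilon)\Lambda\ge1,\quad \ell=\frac{\varepsilon(1-\eta)L}2,\quad a=R\sqrt{1-\eta^2}.$$

*The system.* Let $H=(m-1)n+1$. Index the $T$ directions by $(j,i)$, with $0\le j\le n$ and $0\le i\le H$. The row of $(j,i)$ is $j$ and its *depth* is $j+i$. Order the indices by increasing depth, breaking ties arbitrarily. Call the weights *admissible* if $a_{0,0}=a$ and

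$$a_{j,i+1}\le\min(\eta_*a_{j,i},\ \ell a_{j,i}^2),\qquad a_{j+1,i}\le\min(\Lambda_*a_{j,i},\ \ell a_{j,i}^2). \tag{11}$$

For admissible weights, define

$$W(z)=\sum_{j\le n,\ i<H}a_{j,i+1}f_{j,i}(z)\,u_{j,i+1},\qquad G(z)=\frac{z-W(z)}{1-\eta},$$

$$M(z)=\sum_{j<n,\ i\le H}a_{j+1,i}f_{j,i}(z)\,u_{j+1,i}.$$

By (9), $\|W'\|\le\eta$ and $\|M'\|\le\Lambda$, and both $G'$ and $M'$ are $L$-Lipschitz. Thus (A1) and (A2) hold.

Let $x_j$ be the state of row $j$. Then $|x_0|\le R$. Since $W'(0)=0$, we have $I-J^+G'=W'$, so (A3) holds. By part (i) of the Lemma,

$$M(x_j)=x_{j+1}\quad(j<n),\qquad y_{j+1}=G(x_j)=\frac{a_{j,0}\,u_{j,0}}{1-\eta}.$$

*Each pass reveals one depth.* Consider a modified experiment in which the runs of pass $t$, including their Jacobians, are answered using only the switches of depth at most $t-1$. These answers involve only directions of depth at most $t$. The observation $y_{j+1}$ has depth $j$ and is first available in pass $mj+1\ge j+1$.

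By induction, the states launched in pass $t$ depend only on the filter's randomness and on directions of depth at most $t-1$. Similarly, $\hat x_n$ involves only directions of depth at most $mn$.

Apply part (ii) to every launched state paired with every switch omitted in its pass. Apply it also to $\hat x_n$ and the last index $\nu=(n,H)$, whose depth is $mn+1$. The probability that any of these inequalities fails is at most

$$(mnK+1)\,T\,e^{-\delta^2(d-T)/2}\le1/10,$$

by the assumption on $d$ and the inequality $mn\le T$.

If none fails, all omitted switches vanish near the launched states. The modified and true experiments then coincide, by induction on the passes. Since $P_\nu x_n=a_\nu u_\nu$, (10) gives

$$|\hat x_n-x_n|\ge|P_\nu\hat x_n-a_\nu u_\nu|\ge a_{n,H}/2. \tag{12}$$

Averaging over the directions yields one fixed family for which (12) has probability at least $9/10$ over the filter's randomness.

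*Choice of weights.* For $k\le N$ we have $(1-2\varepsilon)^k\ge3/4$. By (2), $\eta^{N-1}LR>1/(48\Lambda)$. Hence $\ell a\eta_*^k\ge c\,\eta^{k-N}/N$ for some $c=c(\Lambda,\eta)>0$. There is therefore $C_0(\Lambda,\eta)$ such that

$$\ell a\eta_*^{N'}\ge\Lambda,\qquad N'=N-\lceil C_0\log N\rceil, \tag{13}$$

and $N'\ge1$ when $N\ge C$.

Suppose the first alternative in (6) holds. For $C$ large, $H\le N'$. Take $a_{j,i}=a\Lambda_*^j\eta_*^i$. By (13), $\ell a_{j,i}\ge\Lambda$ at every index, so these weights are admissible. The bound (12) is at least $\Lambda/(2\ell)\ge8\Lambda/L>2\Lambda\sigma$.

Suppose the second alternative holds. Take $a_{j,i}=b_{j+i}$, where

$$b_0=a,\qquad b_{k+1}=\min(\eta_*b_k,\ \ell b_k^2).$$

These weights are admissible. By (13), $b_k=a\eta_*^k$ and $\ell b_k\ge1$ for $k\le N'$. Induction on $q\ge0$ then gives $\ell b_{N'+q}\ge\eta_*^{2^q-1}$.

If $mn+1\le N'$, then $\ell b_{mn+1}\ge1$. Otherwise put $q=mn+1-N'$. Choose $C_1$ with $2^{1-C_1}\log_2(4/(3\eta))\le1$. For $C$ large, (6) gives $q\le Q-C_1$, so $2^q\le2^{1-C_1}\log_2(1/\kappa)$. Since $\eta_*\ge3\eta/4$, it follows that $\eta_*^{2^q}\ge\kappa$.

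In both cases $\ell b_{mn+1}\ge\kappa>4\Lambda\sigma\ell$. As $a_{n,H}=b_{mn+1}$, the bound (12) exceeds $2\Lambda\sigma$. ∎

### Proof of Theorem 3

Choose $\varepsilon\le1/8$ so that $(1-2\varepsilon)\Lambda\eta_*^{m-1}>1$, where again $\eta_*=(1-2\varepsilon)\eta$. Take weights $a_i=a_0\eta_*^i$ for $0\le i\le H$, normalized by $\sum a_i^2=R^2$, and put $A^2=\sum_{i\ge m-1}a_i^2$. As $H\to\infty$, $A/R\to\eta_*^{m-1}$. We can therefore fix $H\ge m$, depending only on $\Lambda,\eta,m$, with $R/A\le(1-2\varepsilon)\Lambda$.

For each $j\ge0$, draw an independent orthonormal family $u_{j,0},\dots,u_{j,H}$. Treat it as a single row, with $T=H+1$, state $x_j$ and switches $f_{j,i}$. Define

$$G_{j+1}(z)=\frac1{1-\eta}\Big[z-a_0u_{j,0}-\sum_{i<H}a_{i+1}f_{j,i}(z)\,u_{j,i+1}\Big],$$

$$M_{j+1}(z)=\frac{x_{j+1}}{A^2}\sum_{i\ge m-1}a_i^2f_{j,i}(z).$$

Then $|x_j|=R$, $M_{j+1}(x_j)=x_{j+1}$, and all observations are zero.

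By part (iii) and Cauchy–Schwarz,

$$\|M_{j+1}'\|\le\frac{R}{(1-2\varepsilon)A}\le\Lambda,\qquad \mathrm{Lip}(M_{j+1}')\le\frac{2R\sqrt{H+1}}{\varepsilon A^2}.$$

By (9), $\mathrm{Lip}(G_{j+1}')\le2/(\varepsilon(1-\eta)a_H)$. Both Lipschitz constants are at most $C/R\le L$. The remaining conditions follow as in Theorem 2.

Modify the experiment by keeping, in the $t$th pass of window $j+1$, only the switches with $i\le t-2$. Since $t\le m$, every answer from $M_{j+1}$ is then zero. The states launched in this pass depend only on the filter's randomness, earlier families, and $u_{j,0},\dots,u_{j,t-2}$. Moreover, $\hat x_{j+1}$ is independent of $x_{j+1}$, which is uniform on the sphere of radius $R$.

Apply the cap bound to all omitted switches and to the $n$ estimates. Outside an event of probability $n(mKT+1)e^{-\delta^2(d-T)/2}\le1/10$, the two experiments coincide, and (10) gives an error of at least $R/2$ in every window. Averaging again fixes the families. ∎

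## 4. Discussion

Formula (7) describes the cost of a cold start. About $N$ successive corrections are needed to reach the linear regime. One of the $m$ passes per window is needed just to keep up with time, which leaves $m-1$ for these corrections. The doubly logarithmic refinement can be done while catching up. Neither more members nor an adjoint can replace these sequential steps.

Kalnay and Yang spent most of their iterations in the first cycles. The results support that choice, and show that spreading the same passes evenly over the windows can fail altogether.

The threshold in Theorem 3 is the natural one. Suppose (A3) holds globally in every window, as it does in that proof. Then $m-1$ chord steps and one forecast multiply the error by at most $\Lambda\eta^{m-1}$, apart from terms due to noise and finite spread.

Three extensions follow from the proofs.

*Stronger nonlinearity.* When $p=d$, condition (A3) can be dropped from Theorem 1. In step a), use a fresh ensemble and the increment $\theta sw$, where $r=|y_1-G_1(z)|$ and $\theta=\min\{1,1/(2Lr)\}$. By (A1), the new residual is at most

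$$(1-\theta)r+\frac{\theta r\tau}{1-\tau}+\frac{\theta r}{4(1-\tau)^2}\le r-\frac{\theta r}2.$$

It therefore falls below $1/(24\Lambda L)$ within $\lceil4L|y_1-G_1(x^b)|\rceil+\lceil\log_2(12\Lambda)\rceil$ passes. By Hadamard's global inverse function theorem and (A2), $G_1$ has a 1-Lipschitz inverse, so the last bound in (8) holds. Theorem 1 follows with this number in place of $N$. We do not claim that this count is optimal.

*Small ensembles.* Suppose the coordinates can be given $\chi$ known colors so that no output component depends on two coordinates of the same color. Perturbing one color at a time recovers exactly the same $X^f$ and $Y$ (Curtis et al., 1974). Theorem 1 then holds with $K=\chi+1$. For explicit grid-point models with a fixed stencil and a fixed number of steps per window, this is independent of $d$.

*Linear observations.* The lower bounds do not require a nonlinear observation operator. Use the extended model $(v,\omega)\mapsto(M(v),\zeta G(v))$ with $\omega_0=0$, and observe $\omega/\zeta$ at both ends of each window. This supplies no additional information. It satisfies (A1)–(A3), with changes in $\Lambda$ and $L$ that vanish as $\zeta\to0$.

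The results have limits. The model is perfect, the noise is small and bounded, and each window must determine the state locally. The hypotheses therefore neither contain nor are contained in those of Sanz-Alonso and Waniorek (2024). The level $\Lambda\sigma$ is the worst-case floor, and with independent random errors a filter that keeps its background term can do better after spin-up. The lower bounds use constructed, nonlocal systems, so particular atmospheric models may allow a faster spin-up. No numerical experiments were performed.
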